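\documentclass{article}
\usepackage{fullpage}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\BWT}{\mathsf{BWT}}
\newcommand{\KL}{\mathsf{KL}}
\newcommand{\RD}{\mathtt{rangeDistinct}}
\newcommand{\range}{\mathtt{range}}
\newcommand{\visit}{\mathtt{visit}}
\newcommand{\eps}{\varepsilon}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}

\begin{document}

\title{Space-efficient string kernels from a single identity}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Belazzougui and Cunial showed that the $k$-mer, substring, length-weighted, minimal absent words and Markov-corrected kernels, as well as several measures of compositional complexity, can be computed in $O(nd)$ time and $o(n)$ bits of working space from Burrows-Wheeler transforms that answer $\RD$ queries in time $d$ per reported element. Their proof treats the families of kernels by separate arguments, on top of an enumeration of suffix tree nodes. We give a self-contained proof in which one identity replaces those arguments. The identity holds for essentially any function of the frequencies of the one-letter extensions of a string, so each kernel is obtained by writing down its definition. The proof uses no suffix trees, no maximal repeats and no case analysis of absent words.
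\end{abstract}

\section{Introduction}

A \emph{string kernel} compares two strings $T^1$ and $T^2$ through their \emph{composition vectors} $\mathbf{T}^1$ and $\mathbf{T}^2$, which assign a frequency or a score to every string of a given family. Its value is the cosine $N_{12}/\sqrt{N_{11}N_{22}}$, where $N_{ij}=\sum_W \mathbf{T}^i[W]\,\mathbf{T}^j[W]$. The vectors are too large to be stored, so the task is to evaluate such sums without listing their terms. The main result of Belazzougui and Cunial \cite{BC} is that this can be done in sublinear working space. We prove it in the following form, and we define each quantity in the section that computes it:

\begin{theorem}[\cite{BC}]\label{thm:main}
Let $T^1$ and $T^2$ have total length $n$ and alphabet $[1..\sigma]$, with $\sigma\in o(\sqrt n/\log n)$. Suppose that $\RD$ queries on their Burrows-Wheeler transforms take time $d$ per reported element. Then each of the following can be computed in one traversal, in $O(nd)$ time and in $O(\sigma^2\log^2 n)=o(n)$ bits beyond the input and the output:
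\begin{enumerate}
\item the $k$-mer kernel, the $k$-mer complexity, the $k$-mer profile and the $k$-th order empirical entropy;
\item the substring complexity, and the substring kernel, unweighted or weighted by length or by letters;
\item the number of minimal absent words, and the kernel and the Jaccard coefficient on such words;
\item the Markov-corrected kernel, the KL-divergence kernel, and the divergence used to calibrate $k$.
\end{enumerate}
The sums that depend on $k$ can be computed for a whole interval of values of $k$ at once. When the output is a table, time linear in its size is added.
\end{theorem}

The proof in \cite{BC} cites an algorithm of Belazzougui \cite{B} that enumerates the internal nodes of a generalized suffix tree by following Weiner links (see \cite{BGOS} for a precursor, and \cite{BCKM,PR,NT} for later accounts and variants). Three kinds of argument are built on it. Frequency kernels use telescoping sums, each with its own initialization for the leaves. Minimal absent words and Markovian scores use a characterization by maximal repeats, followed by cases according to which input contains a word. The exact Markovian score does not vanish away from maximal repeats, and it needs a further correction taken from \cite{AD}.

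Our simplification is that such properties of the individual kernels are not needed. We attach to a string $W$ the table of the frequencies of its extensions $aWb$. If $W$ is always followed by the same letter, this table consists of two equal columns. Hence any function of the table that ignores the names of the columns is determined, at such a $W$, by a single column, and this is enough to make it telescope (Lemma~\ref{lem:identity}). We also visit the suffixes of the inputs, which removes all initializations and keeps separators out of the tables.

The other ingredients are known, and we prove what we use of them. The traversal of Section~\ref{sec:enum} is that of \cite{B}, written for tables, and its space bound is the stack trick of quicksort \cite{Hoare}. Lemma~\ref{lem:count} is the usual count of extensions from combinatorics on words, where tables of two-sided extensions are also standard (see e.g.\ \cite{Cassaigne}). Lemma~\ref{lem:identity} extends the telescoping of \cite{BC}, from which we also take the batched updates, the prefix sums carried by the recursion (see also \cite{VS}), and the product in \eqref{eq:product}. A generic algorithm for functions of the frequencies of $W$ alone, in $O(n)$ words of space, appears in \cite{RL}.

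\section{Preliminaries}

\subsection{Strings}

Let $\Sigma=[1..\sigma]$ be the set of \emph{letters}, let $\eps$ be the empty string, and let $\Sigma_\eps=\Sigma\cup\{\eps\}$. For $i\in\{1,2\}$ we write $T^i=S^i\#$ with $S^i\in\Sigma^*$ and $\#=0$, and we set $n_i=|T^i|$ and $n=n_1+n_2$. Measures of a single string refer to $T^1$, and for them we take $T^2=T^1$. Variables $W$ and $X$ range over $\Sigma^*$, and $[P]$ is one if $P$ holds and zero otherwise. Words have $\Theta(\log n)$ bits. As in \cite{BC}, weights and scores occupy $O(1)$ words, and operations on them take constant time.

Let $f_i(X)$ be the number of occurrences of $X$ in $T^i$, with $f_i(\eps)=n_i$, and let $f(X)=(f_1(X),f_2(X))$. We say that $X$ \emph{occurs} if $f(X)\neq 0$. The \emph{table} of $W$ is the matrix
\[
M_W[a,b]=f(aWb),\qquad a,b\in\Sigma_\eps .
\]
Thus, for letters $a$ and $b$, row $a$ of $M_W$ is row $\eps$ of $M_{aW}$, and column $b$ of $M_W$ is column $\eps$ of $M_{Wb}$.

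We call $W$ \emph{forced} if $f(Wb)=f(W)$ for some letter $b$, and \emph{free} otherwise. The empty string is free, and strings that do not occur are forced. If $W$ is forced, then every occurrence of $W$ is followed by $b$. So \emph{columns $\eps$ and $b$ of $M_W$ are equal and all other columns are zero}. In particular every $aW$ is forced as well, which means that the suffixes of a free string are free.

Let $r(X)$ be the number of letters $b$ such that $Xb$ occurs, and let $\ell(X)$ be the number of letters $a$ such that $aX$ occurs. These numbers are small on average:

\begin{lemma}\label{lem:count}
For every set $Q$ of occurring strings, both $\sum_{X\in Q}r(X)$ and $\sum_{X\in Q}\ell(X)$ are less than $|Q|+n$. There are fewer than $2n$ free strings.
\end{lemma}
\begin{proof}
Each nonempty occurring string equals $Xb$ for exactly one occurring $X$ and one letter $b$. So the terms $r(X)-1$, over all occurring $X$, add up to $-1$. A negative term equals $-1$ and comes from one of the at most $n$ suffixes of $S^1$ and $S^2$. The positive terms therefore add up to less than $n$. This proves the bound for $r$, and the bound for $\ell$ is symmetric. A free string either has a positive term or is one of those suffixes.
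\end{proof}

\subsection{Enumerating free strings}\label{sec:enum}

The Burrows-Wheeler transform $\BWT_i$ lists, for the suffixes of $T^i$ in lexicographic order, the character that cyclically precedes each suffix. The suffixes that start with $X$ form an interval $\range_i(X)$ of size $f_i(X)$. A $\RD$ query on an interval of $\BWT_i$ returns, in any order, one triple $(a,s,t)$ per distinct character $a$ in the interval, meaning that the interval contains exactly the $s$-th to the $t$-th copies of $a$ in $\BWT_i$. Let $C_i[a]$ be the number of characters of $T^i$ that are smaller than $a$. Prepending a letter $a$ preserves the order of suffixes, so a triple $(a,s,t)$ returned for $\range_i(X)$ gives
\[
\range_i(aX)=[C_i[a]+s\,..\,C_i[a]+t].
\]
This is backward search \cite{FM}. We skip empty intervals and discard the triple of $\#$. The two ranges of $X$ then yield the ranges of all occurring strings $aX$ in $O(d(1+\ell(X)))$ time. One query on each whole transform provides the arrays $C_i$ and the ranges of all letters.

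We store a matrix $M$ as an unordered list of its $|M|$ nonzero cells. A global scratch array of $O(\sigma^2)$ words lets us index such a list by cell, or group it by row or by column, in $O(|M|)$ time. The array is initialized once, and after each use we erase just the entries that were written.

\begin{theorem}[after \cite{B}]\label{thm:enum}
We can report $|W|$ and $M_W$ for all free strings $W$ in $O(nd)$ time and $O(\sigma^2\log^2n)$ bits of working space, and these tables have $O(n)$ nonzero cells in total. Within the same bounds, we can pass $O(1)$ words from each free string $W$ to each free string $aW$.
\end{theorem}
\begin{proof}
Procedure $\visit(W)$ receives $|W|$ and row $\eps$ of $M_W$, where every cell carries the two ranges of its string. It does the following.
\begin{enumerate}
\item For each received cell $(\eps,b)$, with $b\in\Sigma_\eps$, query the ranges of $Wb$ to obtain column $b$. Report $M_W$.
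\item For each letter $a$ with a nonzero row, test whether $aW$ is free, i.e.\ whether $M_W[a,b]\neq M_W[a,\eps]$ for all letters $b$.
\item Call $\visit(aW)$ with row $a$ for each free $aW$. Leave for last a string that maximizes $f_1+f_2$, and let this last call reuse the memory of the current one.
\end{enumerate}
Since suffixes of free strings are free, $\visit(\eps)$ reaches every free string exactly once.

A call takes $O(d|M_W|)$ time, not counting its subcalls. Let $P$ be the set of free strings, and let $Q$ be the set of occurring strings $Wb$ with $W\in P$ and $b\in\Sigma$. Lemma~\ref{lem:count} gives $|P|<2n$, $|Q|<3n$, and
\[
\sum_{W\in P}|M_W|=\sum_{X\in P}(1+\ell(X))+\sum_{X\in Q}(1+\ell(X))<12n .
\]
Since $\sum_{a\in\Sigma}f_i(aW)\leq f_i(W)$, every subcall other than the last at least halves $f_1+f_2$. So at most $1+\log_2 n$ calls hold memory at any time, and each holds $O(\sigma^2)$ words.
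\end{proof}

\section{Sums of local statistics}

A \emph{local statistic} is a real function $\Psi$ of matrices $M$, indexed by $\Sigma_\eps\times\Sigma_\eps$ and with entries in $\mathbb{N}^2$, that vanishes on the zero matrix, is unchanged when the columns indexed by letters are permuted, and can be evaluated in $O(1+|M|)$ time. Sums and products of two local statistics are local. We abbreviate $\Psi(M_W)$ to $\Psi(W)$, and we describe a statistic by a formula in which $f(aWb)$ stands for cell $(a,b)$. In all formulas, $x/0$ and $\log 0$ are read as zero.

Given $\Psi$, let $\varphi(X)$ be the value that $\Psi(X)$ would take if $X$ were always followed by the same letter. Precisely, $\varphi(X)$ is the value of $\Psi$ on the matrix whose columns $\eps$ and $1$ both equal column $\eps$ of $M_X$, and whose other columns are zero. Set
\[
\alpha(W)=\Psi(W)-\sum_{b\in\Sigma}\varphi(Wb),\qquad\qquad \beta(W)=\Psi(W)-\varphi(W).
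\]
For $b\in\Sigma_\eps$, the value $\varphi(Wb)$ is computed from column $b$ of $M_W$ alone, and it is zero if that column is zero. Thus $\alpha(W)$ and $\beta(W)$ are computed from $M_W$ in $O(1+|M_W|)$ time. Their values on the free strings determine $\Psi$ on all strings. We write $X\preceq W$ if $X$ is a prefix of $W$, and $X\prec W$ if it is a proper prefix:

\begin{lemma}\label{lem:identity}
For every local statistic $\Psi$ and every string $X$,
\begin{equation}\label{eq:identity}
\Psi(X)=\sum_{W\text{ free},\;X\preceq W}\alpha(W)\;-\sum_{W\text{ free},\;X\prec W}\beta(W).
\end{equation}
\end{lemma}
\begin{proof}
If $W$ is forced by letter $b$, then columns $\eps$ and $b$ of $M_W$ are equal and the others are zero. Hence $\Psi(W)=\varphi(W)=\varphi(Wb)$, and $\varphi(Wc)=0$ for all letters $c\neq b$, so $\alpha(W)=\beta(W)=0$. We may thus drop the word ``free'' from both sums. They remain finite, since $\Psi$ and $\varphi$ vanish on strings that do not occur. Now, for every $Y$ with $X\prec Y$, the first sum contains $\Psi(Y)-\varphi(Y)$ exactly once, and so does the second. Only $\Psi(X)$ is left.
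\end{proof}

We call $w:\Sigma^*\to\mathbb{R}$ a \emph{weight} if either $w(X)=g(|X|)$ for a function $g$ that can be evaluated in constant time, or $w(X)=\prod_{t}q(X[t])$ for given letter scores $q$. Summing \eqref{eq:identity} over $X$ gives the algorithm behind all parts of Theorem~\ref{thm:main}:

\begin{theorem}\label{thm:sum}
Let $\Psi$ be a local statistic. In $O(nd)$ time and $O(\sigma^2\log^2n)$ bits beyond the input and the output, we can compute:
\begin{enumerate}
\item[(a)] the sum $\sum_X w(X)\Psi(X)$, for any weight $w$;
\item[(b)] the sums $\sum_{|X|=k}\Psi(X)$ for all $k\in[k_1..k_2]$, with $O(k_2-k_1)$ additional time.
\end{enumerate}
\end{theorem}
\begin{proof}
(a) Let $G(W)=\sum_{X\preceq W}w(X)$. By \eqref{eq:identity}, the sum equals
\[
\sum_{W\text{ free}}\Big(G(W)\,\alpha(W)-\big(G(W)-w(W)\big)\,\beta(W)\Big).
\]
We accumulate it with Theorem~\ref{thm:enum}, passing $w$ and $G$ from $W$ to $aW$. This takes constant time per string, since $G(aW)=G(W)+g(|W|+1)$ for the first kind of weight, and $G(aW)=1+q(a)G(W)$ for the second.

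(b) By \eqref{eq:identity}, the $k$-th sum equals $\sum_{|W|\geq k}\alpha(W)-\sum_{|W|-1\geq k}\beta(W)$, over free $W$. Start from a zero output array. For each free $W$, add $\alpha(W)$ to position $\min\{|W|,k_2\}$ and subtract $\beta(W)$ from position $\min\{|W|-1,k_2\}$, ignoring positions below $k_1$. Finally replace the array, in place, by its suffix sums.
\end{proof}

Any constant number of such sums can share one traversal. It remains to express the quantities of Theorem~\ref{thm:main} by local statistics, which we do in the next four corollaries.

\section{Kernels and complexity measures on strings of fixed length}

The \emph{$k$-mer kernel} uses $\mathbf{T}^i[W]=f_i(W)$ for $W\in\Sigma^k$. The \emph{$k$-mer complexity} is the number of $W\in\Sigma^k$ with $f_1(W)>0$. Given $1\leq t_1\leq t_2$, the \emph{$k$-mer profile} stores, for all $k\in[k_1..k_2]$ and $t\in[t_1..t_2]$, the number of $W\in\Sigma^k$ with $\min\{f_1(W),t_2\}=t$. The \emph{$k$-th order empirical entropy} is $n_1^{-1}\sum_{W\in\Sigma^k}\sum_{b\in\Sigma\cup\{\#\}}f_1(Wb)\log(f_1(W)/f_1(Wb))$.

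\begin{corollary}
The $k$-mer kernel, the $k$-mer complexity, the empirical entropy and the $k$-mer profile can be computed within the bounds of Theorem~\ref{thm:main}.
\end{corollary}
\begin{proof}
For the first three, apply Theorem~\ref{thm:sum}(b) to the statistics
\[
f_i(W)f_j(W),\qquad [f_1(W)>0],\qquad \frac{1}{n_1}\Big(f_1(W)\log f_1(W)-\sum_{b\in\Sigma}f_1(Wb)\log f_1(Wb)\Big).
\]
The last formula needs no term for $\#$, since $f_1(W\#)\leq1$. For the profile, apply it to the statistics $[\min\{f_1(W),t_2\}=t]$ for all $t$ together. Here $\varphi=\Psi$ and $\beta=0$, and each term of $\alpha(W)$ is nonzero for at most one $t$. So $W$ causes $O(|M_W|)$ updates in total.
\end{proof}

\section{Kernels and complexity measures on strings of all lengths}

The \emph{substring complexity} is the number of $W\in\Sigma^+$ with $f_1(W)>0$. The \emph{substring kernel} with weight $w$ uses $\mathbf{T}^i[W]=w(W)f_i(W)$ for $W\in\Sigma^+$, and the unweighted kernel has $w=1$.

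\begin{corollary}
The substring complexity and the substring kernel with any weight can be computed within the bounds of Theorem~\ref{thm:main}.
\end{corollary}
\begin{proof}
Apply Theorem~\ref{thm:sum}(a) to $[f_1(W)>0]$ with weight $1$, and to $f_i(W)f_j(W)$ with weight $w^2$. Then subtract the term of $\eps$.
\end{proof}

A string $X\in\Sigma^+$ is a \emph{minimal absent word} of $T^i$ if $T^i$ contains every proper substring of $X$ but not $X$ itself. Let $\mathbf{T}^i$ be the indicator vector of these words. Their number is $N_{ii}$, and the Jaccard coefficient of the two sets is $N_{12}/(N_{11}+N_{22}-N_{12})$.

\begin{corollary}\label{cor:maw}
The number of minimal absent words, their kernel and their Jaccard coefficient can be computed within the bounds of Theorem~\ref{thm:main}.
\end{corollary}
\begin{proof}
The terms of $N_{ij}$ with $|X|=1$ are read from $M_\eps$ in $O(\sigma)$ time. Any longer $X$ is uniquely $aWb$ with $a,b\in\Sigma$, and by definition $\mathbf{T}^i[aWb]=e_i-o_i$, where
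\[
e_i=[f_i(aW)>0]\,[f_i(Wb)>0],\qquad o_i=[f_i(aWb)>0].
\]
By Theorem~\ref{thm:sum}(a), it suffices that $\sum_{a,b\in\Sigma}(e_i-o_i)(e_j-o_j)$ be a local statistic, and only its evaluation time is in question. Expand the product. The three sums with a factor $o_i$ or $o_j$ range over nonzero cells. The fourth is
\begin{equation}\label{eq:product}
\sum_{a,b\in\Sigma}e_ie_j=\Big(\sum_{a\in\Sigma}[f_i(aW)f_j(aW)>0]\Big)\Big(\sum_{b\in\Sigma}[f_i(Wb)f_j(Wb)>0]\Big),
\end{equation}
and it is read from column $\eps$ and row $\eps$.
\end{proof}

The distances $D_2^s$ and $D_2^*$ lie outside Theorem~\ref{thm:main}, since \cite{BC} computes them with extra space for $\lambda$ letters, where $\lambda$ is the length of a longest repeat of $T^1T^2$. That result follows from Lemma~\ref{lem:identity} too. Both distances have the form $\sum_{X\in\Sigma^k}h(q(X),f(X))$, where $q(X)$ is a product of positive letter scores, $h$ takes constant time, and $h(y,0)=cy$ for a known $c$. After subtracting $\sum_X cq(X)=c(\sum_a q(a))^k$, we may assume $h(y,0)=0$. For each $X$, apply \eqref{eq:identity} to $\Psi(W)=h(q(X),f(W))$, for which $\beta=0$. We then only need $q(W[1..k])$ at each free $W$ with $|W|\geq k$, and this value is passed to $aW$ in constant time given $W[k]$. For $|W|\leq\lambda$ we keep $W$ on a stack of letters. A longer free string occurs once, so it is a suffix of some $S^i$. The suffixes of $S^i$ are visited by increasing length, so one backward scan of $S^i$, by queries on single positions, supplies their $k$-th letters.

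\section{Markovian corrections}

Let $p_i(X)=f_i(X)/(n_i-|X|)$. For letters $a$ and $b$, the Markovian estimate of $p_i(aWb)$ is $\tilde p_i(aWb)=p_i(aW)p_i(Wb)/p_i(W)$. The \emph{Markov-corrected kernel} uses the score $\mathbf{T}^i[aWb]=p_i(aWb)/\tilde p_i(aWb)-1$ when $\tilde p_i(aWb)\neq0$, and zero otherwise \cite{QWH}. With $k=|W|+2$ and $e_i$ as above, substituting the definition of $p_i$ gives, as in \cite{AD},
\[
\mathbf{T}^i[aWb]=\gamma_i(k)\,\rho_i-e_i,\qquad
\rho_i=\frac{f_i(aWb)f_i(W)}{f_i(aW)f_i(Wb)},\qquad
\gamma_i(k)=\frac{(n_i-k+1)^2}{(n_i-k)(n_i-k+2)} .
\]
The \emph{KL-divergence kernel} uses the vectors $K_i[W]=\sum_{a,b\in\Sigma}p_i(aWb)\log(p_i(aWb)/\tilde p_i(aWb))$. The divergence between observed and estimated $k$-mer probabilities is $\KL_k=\sum_{|W|=k-2}K_1[W]$.

\begin{corollary}
The Markov-corrected kernel, the KL-divergence kernel, and the values $\KL_k$ for $2\leq k_1\leq k\leq k_2$ can be computed within the bounds of Theorem~\ref{thm:main}.
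\end{corollary}
\begin{proof}
For the first kernel, the contribution of $W$ to $N_{ij}$ is
\[
\gamma_i(k)\gamma_j(k)\sum_{a,b}\rho_i\rho_j-\gamma_i(k)\sum_{a,b}\rho_ie_j-\gamma_j(k)\sum_{a,b}e_i\rho_j+\sum_{a,b}e_ie_j .
\]
Each coefficient is a function of $|W|$. Each sum is a local statistic, since the first three range over nonzero cells and the last is \eqref{eq:product}. So Theorem~\ref{thm:sum}(a) applies. Similarly,
\[
K_i[W]=\frac{\log\gamma_i(k)}{n_i-k}\sum_{a,b}f_i(aWb)+\frac{1}{n_i-k}\sum_{a,b}f_i(aWb)\log\rho_i ,
\]
where both sums are local statistics, and both coefficients are taken to be zero for $k\geq n_i$. Thus $K_i[W]K_j[W]$ is a sum of four weighted local statistics, and Theorem~\ref{thm:sum}(a) applies again. Finally, for $k<n_1$, the first statistic in $K_1$ adds up to $n_1-k$ over all $W$ of length $k-2$, and Theorem~\ref{thm:sum}(b) adds up the second. This gives $\KL_k$, which is zero for $k\geq n_1$.
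\end{proof}

The argument for the Markov-corrected kernel works with any $\gamma_i$ that can be evaluated in constant time. It therefore covers at once the approximation $\gamma_i=1$ and the length-dependent factor, which are treated separately in \cite{BC}.

To calibrate $k$ within an interval $[k_1..k_2]$, one takes as lower bound the length with the most repeated $k$-mers, and as upper bound the least $k$ for which $\sum_{k'\geq k}\KL_{k'}$ is below a threshold \cite{Sims}. The former is read from the profile with $t_1=t_2=2$. The latter is read from the values $\KL_k$ and from the tail $\sum_W[\,|W|+2>k_2\,]\,K_1[W]$, which Theorem~\ref{thm:sum}(a) computes in the same traversal. This completes the proof of Theorem~\ref{thm:main}.

\end{document}
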